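\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
\newtheorem{prob}[theo]{Problem}
\numberwithin{equation}{section}

\newcommand{\bs}{\boldsymbol}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\cp}{c_{\rm p}}
\newcommand{\cs}{c_{\rm s}}

\begin{document}

\title[A short proof of increasing stability]{A short proof of increasing
stability for the inverse source problems in elastic and electromagnetic waves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of the increasing stability estimates of Bao, Li,
and Zhao for the multi-frequency inverse source problems for the Navier and
Maxwell equations. Plane waves bound the Fourier transform of the source on a
ball, and the binomial theorem extends the bound to a larger ball. The
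extension uses only a fixed band of low frequencies, so one lemma serves both
equations and both continuous and discrete frequency data. The proof needs no
Green's tensors, complex analysis, or results from approximation theory. The
estimates obtained are stronger than the original ones, and their constants do
not depend on the bandwidth, the smoothness index, or the a priori bound.
\end{abstract}

\maketitle

\section{Introduction}

Recovering a source from the waves it radiates is a basic task in antenna
design and in medical imaging \cite{ABF}. One frequency does not determine the
source, because some sources do not radiate \cite{AM, BC}. An interval of
frequencies restores uniqueness, and the stability improves as the interval
grows. For the Helmholtz equation this was shown by Bao, Lin, and Triki
\cite{BLT}, and developed by Cheng, Isakov, and Lu \cite{CIL} and by Li and Yuan
\cite{LY}.

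Bao, Li, and Zhao \cite{BLZ} established the corresponding results for elastic
and electromagnetic waves. Their main theorem bounds the squared $L^2$ norm of
the source by the squared size $\epsilon^2$ of the data at frequencies in
$(0,K)$, plus a negative power of $K^{2/3}|\ln\epsilon|^{1/4}$. Their proof
continues the boundary data analytically in the frequency. It requires bounds on
Green's tensors at complex frequencies, decay estimates at high frequencies, and
a harmonic measure estimate from \cite{CIL}. Entekhabi and Isakov \cite{EI} and
Isakov and Wang \cite{IW} treated other norms of the data in three dimensions,
combining analytic continuation with Huygens' principle and hyperbolic energy
estimates.

A shorter route is to continue the Fourier transform of the source instead of
the data. For the Helmholtz equation this point of view goes back to \cite{BLT}.
Si \cite{Si} used it to obtain an estimate of the above form in every dimension,
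still relying on the harmonic measure estimate. Isaev and Novikov
\cite{IN1, IN2} proved H\"older-logarithmic estimates for the truncated Fourier
transform by means of Chebyshev series, whose coefficients are bounded by
Cauchy's theorem. Recently, Qiu, Xu, Zhao, and Zhao \cite{QXZZ} obtained a finer
logarithmic rate for a diffusion equation, using Lagrange interpolation at
selected nodes and a contour integral for the remainder. These are the closest
works to ours that we know.

The present proof rests on two observations. The first is the inequality
\begin{equation}\label{gm}
K^{2/3}L^{1/4}\le\max\{K,L^{3/4}\},\qquad K,L\ge0.
\end{equation}
It splits the theorem into two independent estimates. One involves $K$ and needs
no continuation. The other involves $L=|\ln\epsilon|$ and uses only the
frequencies in $(0,1)$. The second observation is that the latter estimate
follows from the binomial theorem. The finite differences of the Fourier
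transform obey two obvious bounds, one from the support and one from the data.
We insert a geometric mean of these bounds into Newton's forward difference
formula and sum it exactly. Taking the $L^2$ norm with respect to the step
treats a whole ball at once, with no choice of nodes and no remainder term.

We take the use of plane waves as test functions from \cite{BLZ}, and we include
the short proofs. Newton's formula is classical, and finite differences were
used to predict band-limited signals by Mugler and Splettst\"osser \cite{MS}.
Logarithmic stability for the truncated Fourier transform is also known
\cite{IN1}. Our contribution is the short argument that gives it and, with it,
all four stability theorems of \cite{BLZ}.

We now fix the notation. Let $d=2$ or $3$, let $B_t$ be the open ball of radius
$t$ centered at the origin of $\mathbb R^d$, and let $\Gamma_R=\partial B_R$
have outward unit normal $\bs\nu$. All sources have compact support in $B_R$ and
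are extended by zero. We write $\|\cdot\|$ for the norm of
$L^2(\mathbb R^d)^d$, and
\[
\|\bs g\|_{H^r}^2=\sum_{|\alpha|\le r}\|\partial^\alpha\bs g\|^2,\qquad
\hat{\bs g}(\bs\xi)=(2\pi)^{-d/2}\int_{\mathbb R^d}\bs g(\bs x)
e^{-\ii\bs x\cdot\bs\xi}\dd\bs x.
\]
The dot product is bilinear. Unless stated otherwise, $c$ and $C$ are positive
constants that depend only on $R$ and the Lam\'e parameters, and
$a\lesssim b$ means $a\le Cb$. The a priori bound on the source is $M>1$. We put
$\ell(\epsilon)=\max\{\ln(M/\epsilon),0\}$, so that
\begin{equation}\label{ell}
\ell(\epsilon)\ge|\ln\epsilon|\quad\text{for }0<\epsilon\le\sqrt M.
\end{equation}
For $\epsilon=0$, quotients with a positive power of $\ell(\epsilon)$ or
$|\ln\epsilon|$ in the denominator are read as zero. Statement numbers for
\cite{BLZ} refer to its arXiv version.

Section 2 treats elastic waves, and Section 2.2 contains the entire proof of the
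main theorem. Section 3 treats electromagnetic waves, and Section 4 concludes.
The appendix shows that an estimate in terms of $|\ln\epsilon|$ requires an
upper bound on $\epsilon$.

\section{Elastic waves}

\subsection{Problem formulation}

Let $\mu>0$ and $\lambda+\mu>0$. The displacement $\bs u(\cdot,\omega)$ generated
by a force $\bs f$ at frequency $\omega>0$ is the solution of
\begin{equation}\label{ne}
\mu\Delta\bs u+(\lambda+\mu)\nabla\nabla\cdot\bs u+\omega^2\bs u=\bs f
\quad\text{in }\mathbb R^d
\end{equation}
that satisfies the Kupradze--Sommerfeld radiation condition. It belongs to
$H^2(B_R)^d$ by elliptic regularity. Put $\cp=(\lambda+2\mu)^{-1/2}$ and
$\cs=\mu^{-1/2}$, so that $\cp<\cs$. On $\Gamma_R$, define
\[
D\bs u=\mu\partial_{\bs\nu}\bs u+(\lambda+\mu)(\nabla\cdot\bs u)\bs\nu.
\]
By the definition of the exterior Dirichlet-to-Neumann map $T_{\rm N}$, we have
$D\bs u=T_{\rm N}\bs u$. As in \cite{BLZ}, the Dirichlet data are measured by
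\[
\|\bs u(\cdot,\omega)\|_{\Gamma_R}^2=\int_{\Gamma_R}
\bigl(|T_{\rm N}\bs u|^2+\omega^2|\bs u|^2\bigr)\dd\gamma.
\]
For an integer $m\ge d$, let $\mathbb F_M$ be the set of
$\bs f\in H^{m+1}(\mathbb R^d)^d$ with compact support in $B_R$ and
$\|\bs f\|_{H^{m+1}}\le M$.

\begin{prob}
Given $K>1$, recover $\bs f\in\mathbb F_M$ from the values of
$\bs u(\cdot,\omega)$ on $\Gamma_R$ for $0<\omega<K$.
\end{prob}

\subsection{Stability with continuous frequency data}

Set
\[
\epsilon_1^2=\int_0^K\omega^{d-1}\|\bs u(\cdot,\omega)\|_{\Gamma_R}^2\dd\omega.
\]

\begin{theo}\label{main}
Let $\bs f\in\mathbb F_M$ and $K>1$. For every integer $1\le k\le2m+2$,
\begin{equation}\label{new1}
\|\bs f\|^2\le C\epsilon_1^2+M^2
\left(\frac{Ck}{\max\{K,\ell(\epsilon_1)^{3/4}\}}\right)^k.
\end{equation}
In particular, if $\epsilon_1\le\sqrt M$, then
\begin{equation}\label{old1}
\|\bs f\|^2\lesssim\epsilon_1^2+M^2
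\left(\frac{(R+1)(6m-6d+3)^3}{K^{2/3}|\ln\epsilon_1|^{1/4}}\right)^{2m-2d+1}.
\end{equation}
The constants are independent of $k$, $m$, $K$, and $M$.
\end{theo}

\begin{rema}
Estimate \eqref{old1} is \cite[Theorem 2.4]{BLZ}. It is stated there with no
condition on $\epsilon_1$, and its proof is carried out for
$\epsilon_1<e^{-1}$, a range that ours contains. If $\epsilon_1>\sqrt M$, then
$\|\bs f\|^2\le M^2\le M\epsilon_1^2$, so \eqref{old1} holds trivially with a
constant depending on $M$. Appendix \ref{app} shows that no constant independent
of $M$ works for all $\epsilon_1$. Estimate \eqref{new1} needs no such condition.
\end{rema}

The proof uses three lemmas. Only the first involves the differential equation.

\begin{lemm}\label{pw}
For every $\bs\xi\in\mathbb R^d\setminus\{0\}$,
\[
|\hat{\bs f}(\bs\xi)|^2\lesssim\|\bs u(\cdot,|\bs\xi|/\cp)\|_{\Gamma_R}^2
+\|\bs u(\cdot,|\bs\xi|/\cs)\|_{\Gamma_R}^2.
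\]
\end{lemm}

\begin{proof}
Let $\bs q$ be a real unit vector that is parallel or orthogonal to $\bs\xi$.
Put $\omega=|\bs\xi|/\cp$ in the first case and $\omega=|\bs\xi|/\cs$ in the
second. Then $\bs v=\bs qe^{-\ii\bs x\cdot\bs\xi}$ solves \eqref{ne} with zero
right-hand side, and two integrations by parts give
\[
(2\pi)^{d/2}\bs q\cdot\hat{\bs f}(\bs\xi)=\int_{B_R}\bs f\cdot\bs v\dd\bs x
=\int_{\Gamma_R}(D\bs u\cdot\bs v-\bs u\cdot D\bs v)\dd\gamma.
\]
Since $|\bs v|=1$ and $|D\bs v|\le(\lambda+2\mu)|\bs\xi|\lesssim\omega$, the
Cauchy--Schwarz inequality yields
$|\bs q\cdot\hat{\bs f}(\bs\xi)|^2\lesssim\|\bs u(\cdot,\omega)\|^2_{\Gamma_R}$.
Now sum over an orthonormal basis of such vectors $\bs q$.
\end{proof}

The second lemma replaces analytic continuation.

\begin{lemm}\label{binom}
Let $a,L>0$. Suppose that $\bs g$ vanishes outside $B_R$, that
$\|\bs g\|\le1$, and that $\|\hat{\bs g}\|_{L^2(B_a)}\le e^{-L}$. Then
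\[
\int_{|\bs\xi|\le cL^{3/4}}|\hat{\bs g}|^2\dd\bs\xi\le Ce^{-L/8},
\]
where $c$ and $C$ depend only on $a$ and $R$.
\end{lemm}

\begin{proof}
The integral is at most $1$, so we may assume $L\ge eaR$. Put $\rho=a/L$, so
that $R\rho\le1/e$. For $\bs h\in B_\rho$, write $z=e^{-\ii\bs x\cdot\bs h}$ and
consider the finite differences
\[
\bs\delta_j(\bs h)=(2\pi)^{-d/2}\int_{B_R}z(z-1)^j\bs g(\bs x)\dd\bs x
=\sum_{n=0}^j(-1)^{j-n}\binom jn\hat{\bs g}((n+1)\bs h).
\]
We claim that for all $j\ge0$,
\begin{equation}\label{two}
\|\bs\delta_j\|_{L^2(B_\rho)}\le(R\rho)^{j+1}\qquad\text{and}\qquad
\|\bs\delta_j\|_{L^2(B_\rho)}\le2^je^{-L}.
\end{equation}
Since $|z-1|\le R\rho$, the integral formula and the Cauchy--Schwarz inequality
bound the norm by $(2\pi)^{-d/2}|B_1|(R\rho)^{j+d/2}$. This gives the first
inequality, because $|B_1|\le(2\pi)^{d/2}$ and $d\ge2$. If $j+1>L$, the first
inequality implies the second. If $j+1\le L$, all the points $(n+1)\bs h$ lie in
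$B_a$. Each function $\bs h\mapsto\hat{\bs g}((n+1)\bs h)$ then has norm at most
$(n+1)^{-d/2}e^{-L}$ in $L^2(B_\rho)$, and the sum formula gives the second
inequality.

The geometric mean of the bounds \eqref{two}, with weights $3/4$ and $1/4$,
gives
\[
\|\bs\delta_j\|_{L^2(B_\rho)}\le e^{-L/4}b^j,\qquad b=2(aR/L)^{3/4}.
\]
For an integer $p\ge1$, expanding $z^p=z(1+(z-1))^{p-1}$ yields Newton's formula
$\hat{\bs g}(p\bs h)=\sum_{j=0}^{p-1}\binom{p-1}j\bs\delta_j(\bs h)$. Taking
norms in $L^2(B_\rho)$, we find
\[
p^{-d/2}\|\hat{\bs g}\|_{L^2(B_{p\rho})}\le e^{-L/4}(1+b)^{p-1}
\le e^{-L/4+(p-1)b}.
\]
Choose $p=\lceil L/(8b)\rceil$. Then $(p-1)b\le L/8$,
$p\rho\ge a/(8b)=cL^{3/4}$, and $p\le1+CL^{7/4}$. Hence
$\|\hat{\bs g}\|^2_{L^2(B_{p\rho})}\le p^de^{-L/4}\le Ce^{-L/8}$.
\end{proof}

The third lemma adds the high frequency tail. To cover discrete data as well, we
let $\sigma$ be either Lebesgue measure or $(\pi/R)^d$ times the counting
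measure on $(\pi/R)\mathbb Z^d$. In both cases,
$\|\bs g\|^2=\int|\hat{\bs g}|^2\dd\sigma$ whenever $\bs g$ is supported in
$B_R$. This is Plancherel's theorem in the first case, and Parseval's identity
on the cube $(-R,R)^d$ in the second.

\begin{lemm}\label{tail}
Let $a>0$, $A\ge1$, and $\epsilon\ge0$. Suppose that $\bs g$ has compact support
in $B_R$, that $\|\bs g\|_{H^r}\le M$, and that
$\|\hat{\bs g}\|_{L^2(B_a)}\le A\epsilon$. Then for $s>0$ and $1\le k\le2r$,
\[
\|\bs g\|^2\le\int_{|\bs\xi|\le s}|\hat{\bs g}|^2\dd\sigma
+M^2\left(\frac{Ck}{\max\{s,\ell(\epsilon)^{3/4}\}}\right)^k,
\]
where $C$ depends only on $a$, $A$, and $R$.
\end{lemm}

\begin{proof}
The case $\epsilon=0$ follows by a limit, so let $\epsilon>0$ and
$L=\ell(\epsilon)$. We have
$(|\bs\xi|/\sqrt d)^k\le\max_j|\xi_j|^k\le1+\sum_j\xi_j^{2r}$, and the integral
of $(1+\sum_j\xi_j^{2r})|\hat{\bs g}|^2$ against $\sigma$ is at most $M^2$.
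Therefore
\begin{equation}\label{cut}
\|\bs g\|^2\le\int_{|\bs\xi|\le t}|\hat{\bs g}|^2\dd\sigma
+M^2(\sqrt d/t)^k\quad\text{for all }t>0.
\end{equation}
If $s\ge L^{3/4}$, take $t=s$. Otherwise $L>0$, so $\epsilon=Me^{-L}$ and Lemma
\ref{binom} applies to $\bs g/(AM)$. Using \eqref{cut} with Lebesgue measure and
$t=cL^{3/4}$, we obtain
\[
\|\bs g\|^2\le CM^2e^{-L/8}+M^2(CL^{-3/4})^k\le M^2(CkL^{-3/4})^k.
\]
In the last step we used $e^{-L/8}\le(6k/L)^{3k/4}$, which is the inequality
$e^{-x}\le(y/x)^y$ with $x=L/8$ and $y=3k/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Integrate Lemma \ref{pw} over $B_{\cp K}$ in polar coordinates. Since
$\cp<\cs$, only frequencies below $K$ occur, and so
\[
\int_{|\bs\xi|\le\cp K}|\hat{\bs f}|^2\dd\bs\xi\lesssim\epsilon_1^2.
\]
As $K>1$, Lemma \ref{tail} applies with $a=\cp$, $\epsilon=\epsilon_1$, $r=m+1$,
$s=\cp K$, and Lebesgue measure. This proves \eqref{new1}. Since
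$C^k\le e^Ck!\le e^Ck^k$, we have
\begin{equation}\label{const}
(Ck)^k\lesssim(3k)^{3k}.
\end{equation}
Now \eqref{old1} follows from \eqref{new1} with $k=2m-2d+1$, by \eqref{gm},
\eqref{ell}, and \eqref{const}.
\end{proof}

\subsection{Stability with discrete frequency data}

For $\bs n\in\mathbb Z^d\setminus\{0\}$, put
$\omega_{{\rm p},\bs n}=\pi|\bs n|/(\cp R)$ and
$\omega_{{\rm s},\bs n}=\pi|\bs n|/(\cs R)$. For an integer $N>1$, set
\begin{align*}
\epsilon_2^2&=\sum_{1\le|\bs n|\le N}
\bigl(\|\bs u(\cdot,\omega_{{\rm p},\bs n})\|_{\Gamma_R}^2
+\|\bs u(\cdot,\omega_{{\rm s},\bs n})\|_{\Gamma_R}^2\bigr),\\
\epsilon_3&=\sup_{0<\omega\le\pi/(\cp R)}\|\bs u(\cdot,\omega)\|_{\Gamma_R}.
\end{align*}
The sum runs over lattice vectors, as it does in the Parseval argument of
\cite{BLZ}. There the weight $\omega^2$ in the data norm is replaced by
$|\bs n|^2$, which changes $\epsilon_2$ only by a bounded factor. The next
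theorem contains \cite[Theorem 2.11]{BLZ}, with the same proviso on the argument
of the logarithm as before.

\begin{theo}\label{disc}
Let $\bs f\in\mathbb F_M$ have integral zero. For every integer $1\le k\le2m+2$,
\[
\|\bs f\|^2\le C\epsilon_2^2+M^2
\left(\frac{Ck}{\max\{N,\ell(\epsilon_3)^{3/4}\}}\right)^k.
\]
In particular, if $\epsilon_3\le\sqrt M$, then
\[
\|\bs f\|^2\lesssim\epsilon_2^2+M^2
\left(\frac{(6m-3d+3)^3}{N^{5/8}|\ln\epsilon_3|^{1/9}}\right)^{2m-d+1}.
\]
\end{theo}

\begin{proof}
Lemma \ref{pw} and $\hat{\bs f}(0)=0$ give
\[
\|\hat{\bs f}\|_{L^2(B_{\pi/R})}\lesssim\epsilon_3,\qquad
\sum_{|\bs n|\le N}|\hat{\bs f}(\pi\bs n/R)|^2\lesssim\epsilon_2^2.
\]
Apply Lemma \ref{tail} with $a=\pi/R$, $\epsilon=\epsilon_3$, $r=m+1$,
$s=\pi N/R$, and the lattice measure. For the second estimate, take $k=2m-d+1$
and use \eqref{ell}, \eqref{const}, and
\begin{equation}\label{gm2}
\max\{N,L^{3/4}\}\ge N^{23/27}L^{1/9}\ge N^{5/8}L^{1/9},\qquad L\ge0.
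\end{equation}
This finishes the proof.
\end{proof}

\section{Electromagnetic waves}

\subsection{Problem formulation}

Now let $d=3$. The fields generated by a current density $\bs J$ at wavenumber
$\kappa>0$ satisfy
\begin{equation}\label{me}
\nabla\times\bs E=\ii\kappa\bs H,\qquad
\nabla\times\bs H+\ii\kappa\bs E=\bs J\quad\text{in }\mathbb R^3,
\end{equation}
together with the Silver--M\"uller radiation condition. They belong to
$H({\rm curl},B_R)$ and are smooth near $\Gamma_R$. The capacity operator
$T_{\rm M}$ is defined by $T_{\rm M}(\bs E\times\bs\nu)=\bs H\times\bs\nu$ on
$\Gamma_R$, and the data are measured by
\[
\|\bs E(\cdot,\kappa)\times\bs\nu\|_{\Gamma_R}^2=\int_{\Gamma_R}
\bigl(|T_{\rm M}(\bs E\times\bs\nu)|^2+|\bs E\times\bs\nu|^2\bigr)\dd\gamma.
\]
For an integer $m\ge3$, let $\mathbb J_M$ be the set of
$\bs J\in H^m(\mathbb R^3)^3$ with compact support in $B_R$,
$\nabla\cdot\bs J=0$, and $\|\bs J\|_{H^m}\le M$.

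\begin{prob}
Recover $\bs J\in\mathbb J_M$ from the values of
$\bs E(\cdot,\kappa)\times\bs\nu$ on $\Gamma_R$ at many wavenumbers $\kappa$.
\end{prob}

\begin{rema}
In \cite{BLZ}, the current is required to lie in the $L^2$ closure of the
solutions of $\nabla\times(\nabla\times\bs v)=\kappa^2\bs v$ in $B_R$. These
fields are divergence free, and so are their $L^2$ limits. Thus $\mathbb J_M$
contains the class considered there, and the theorems below contain
\cite[Theorems 3.9 and 3.16]{BLZ}, again with the proviso on the logarithm.
\end{rema}

\subsection{Stability with continuous frequency data}

For $K>1$, set
\[
\epsilon_4^2=\int_0^K\kappa^2\|\bs E(\cdot,\kappa)\times\bs\nu\|_{\Gamma_R}^2
\dd\kappa.
\]

\begin{theo}\label{max}
Let $\bs J\in\mathbb J_M$. For every integer $1\le k\le2m$,
\[
\|\bs J\|^2\le C\epsilon_4^2+M^2
\left(\frac{Ck}{\max\{K,\ell(\epsilon_4)^{3/4}\}}\right)^k.
\]
In particular, if $\epsilon_4\le\sqrt M$, then
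\[
\|\bs J\|^2\lesssim\epsilon_4^2+M^2
\left(\frac{(R+1)(6m-15)^3}{K^{2/3}|\ln\epsilon_4|^{1/4}}\right)^{2m-5}.
\]
\end{theo}

Only Lemma \ref{pw} has to be replaced.

\begin{lemm}\label{pwm}
If $\bs J\in\mathbb J_M$ and $\bs\xi\ne0$, then
$|\hat{\bs J}(\bs\xi)|\lesssim\|\bs E(\cdot,|\bs\xi|)\times\bs\nu\|_{\Gamma_R}$.
\end{lemm}

\begin{proof}
Let $\kappa=|\bs\xi|$, let $\bs q$ be a real unit vector orthogonal to $\bs\xi$,
and put $\bs v=\bs qe^{-\ii\bs x\cdot\bs\xi}$ and
$\bs w=-\kappa^{-1}\bs\xi\times\bs v$. Then
$\nabla\times\bs v=\ii\kappa\bs w$ and $\nabla\times\bs w=-\ii\kappa\bs v$. By
\eqref{me}, $\nabla\cdot(\bs H\times\bs v+\bs E\times\bs w)=\bs J\cdot\bs v$.
Hence
\[
(2\pi)^{3/2}\bs q\cdot\hat{\bs J}(\bs\xi)=\int_{\Gamma_R}
\bigl((\bs\nu\times\bs H)\cdot\bs v+(\bs\nu\times\bs E)\cdot\bs w\bigr)\dd\gamma.
\]
As $|\bs v|=|\bs w|=1$, this bounds the two components of $\hat{\bs J}(\bs\xi)$
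orthogonal to $\bs\xi$. The third vanishes because $\nabla\cdot\bs J=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{max}]
Lemma \ref{pwm} gives $\|\hat{\bs J}\|_{L^2(B_K)}\lesssim\epsilon_4$. Apply
Lemma \ref{tail} with $a=1$, $\epsilon=\epsilon_4$, $r=m$, $s=K$, and Lebesgue
measure. For the second estimate, take $k=2m-5$ and use \eqref{gm}, \eqref{ell},
and \eqref{const}.
\end{proof}

\subsection{Stability with discrete frequency data}

For an integer $N>1$, set
\[
\epsilon_5^2=\sum_{1\le|\bs n|\le N}
\|\bs E(\cdot,\pi|\bs n|/R)\times\bs\nu\|_{\Gamma_R}^2,\qquad
\epsilon_6=\sup_{0<\kappa\le\pi/R}\|\bs E(\cdot,\kappa)\times\bs\nu\|_{\Gamma_R},
\]
where $\bs n$ runs over $\mathbb Z^3$.

\begin{theo}
Let $\bs J\in\mathbb J_M$. For every integer $1\le k\le2m$,
\[
\|\bs J\|^2\le C\epsilon_5^2+M^2
\left(\frac{Ck}{\max\{N,\ell(\epsilon_6)^{3/4}\}}\right)^k.
\]
In particular, if $\epsilon_6\le\sqrt M$, then
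\[
\|\bs J\|^2\lesssim\epsilon_5^2+M^2
\left(\frac{(6m-12)^3}{N^{5/8}|\ln\epsilon_6|^{1/9}}\right)^{2m-4}.
\]
\end{theo}

\begin{proof}
We have $\hat{\bs J}(0)=0$, since
$\int J_j\dd\bs x=-\int x_j\nabla\cdot\bs J\dd\bs x=0$. Lemma \ref{pwm}
therefore gives $\|\hat{\bs J}\|_{L^2(B_{\pi/R})}\lesssim\epsilon_6$ and
$\sum_{|\bs n|\le N}|\hat{\bs J}(\pi\bs n/R)|^2\lesssim\epsilon_5^2$. Apply
Lemma \ref{tail} with $a=\pi/R$, $\epsilon=\epsilon_6$, $r=m$, $s=\pi N/R$, and
the lattice measure. For the second estimate, take $k=2m-4$ and use \eqref{ell},
\eqref{const}, and \eqref{gm2}.
\end{proof}

\section{Conclusion}

The four stability estimates of \cite{BLZ} follow from one plane wave identity
for each equation, Parseval's identity, and the binomial theorem. The argument
also raises the exponent of the tail to twice the Sobolev index of the source,
and replaces $K^{2/3}|\ln\epsilon|^{1/4}$ by
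$\max\{K,\ell(\epsilon)^{3/4}\}$. The power $3/4$ was chosen to match
\cite{BLZ}. Using the weights $\tau$ and $1-\tau$ in \eqref{two} gives any power
$\tau\in(0,1)$, with constants depending on $\tau$. The method does require
plane wave solutions and data on a closed surface, so it does not cover
inhomogeneous media or partial data.

\appendix

\section{The restriction on the size of the data}\label{app}

This appendix is not used in the proofs above. Fix $K$ and $m$, and suppose that
\eqref{old1} held with one constant for all $M>1$ and all
$\bs f\in\mathbb F_M$. Let $\bs f\ne0$ be an $H^{m+1}$ source, so that
$\epsilon_1(\bs f)>0$ by \eqref{new1}. Apply \eqref{old1} to $t\bs f$ with
$M=t\|\bs f\|_{H^{m+1}}$, divide by $t^2$, and let $t\to\infty$. Since
$|\ln(t\epsilon_1(\bs f))|\to\infty$, we obtain the Lipschitz estimate
$\|\bs f\|\lesssim\epsilon_1(\bs f)$ for every such source.

This estimate fails for $\bs f_j=e^{\ii jx_1}\bs f$ as $j\to\infty$. Up to sign,
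the displacement is the convolution of the source with
\[
\mu^{-1}\Phi_{\cs\omega}\,\mathbf I+\omega^{-2}\nabla\nabla^\top
(\Phi_{\cs\omega}-\Phi_{\cp\omega}),
\]
where $\Phi_\kappa$ is the outgoing fundamental solution of the Helmholtz
equation. On compact sets away from the origin, the series for $\Phi_\kappa$
shows that $\Phi_{\cs\omega}-\Phi_{\cp\omega}$ is a constant in $\bs x$ plus a
term that is $O(\omega^2(1+|\ln\omega|))$, together with its derivatives. Hence
the displacements $\bs u_j$ and their gradients are $O(1+|\ln\omega|)$ on
$\Gamma_R$ for $0<\omega<K$, uniformly in $j$. They tend to zero pointwise by
the Riemann--Lebesgue lemma. Dominated convergence gives
$\epsilon_1(\bs f_j)\to0$, whereas $\|\bs f_j\|=\|\bs f\|$.

\end{document}
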